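\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\dL}{\partial\Lambda}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\sc\Large on the limit of the surface pressure for\\ the planar edwards-anderson model}\\
\vspace{.6cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
We prove that the quenched surface pressure of the two-dimensional Edwards-Anderson model has a thermodynamic limit at every temperature. For free $\Phi$, fixed $\Psi$, periodic $\Pi$ and antiperiodic $\Pi^*$ boundary conditions on rectangles,
\[
\Av\ln Z^{(\Xi)}_\Lambda=p|\Lambda|+\tau^{(\Xi)}|\dL|+o(|\dL|),\qquad
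\tau^{(\Phi)}<0=\tau^{(\Pi)}=\tau^{(\Pi^*)} .
\]
The couplings may have any symmetric law with finite variance, and the remainder is estimated explicitly. For laws with a bounded density, the Gaussian included, the estimate is uniform down to zero temperature and the expansion holds for the ground state energy. The difference between the random pressures of two boundary conditions is self-averaging on the surface scale. In higher dimension we improve the known bounds, but the existence of the limit remains open.
\end{abstract}

\section{Introduction}
The pressure of a short range system in a box $\Lambda$ is expected to consist of a volume term, a surface term and a smaller remainder:
\begin{equation}\label{exp}
\ln Z_\Lambda=p|\Lambda|+\tau|\dL|+o(|\dL|).
\end{equation}
Subadditivity gives the coefficient $p$, but it does not give $\tau$. For ferromagnets the existence of $\tau$ follows from the Griffiths inequalities \cite{FC}. In a spin glass the first of these has a quenched counterpart \cite{CG,CL}, while the natural counterpart of the second fails on general graphs \cite{CUV}.

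Contucci and Graffi \cite{CG} studied the quenched version of (\ref{exp}) for the Gaussian Edwards-Anderson model. They represented the finite volume surface pressure as an integral of the bond overlap, deduced that it is bounded, and showed that for free boundary conditions it is nonzero at high temperature. They left its convergence as an open problem. Representations on the Nishimori line were obtained in \cite{CMN}.

More recently, Wang, Zhu and Chueng proved convergence of the difference between fixed and free boundary conditions for bounded couplings in the Dobrushin regime \cite{WZC1}. For a single face they proved it when $(2d-1)\Av\tanh(\beta|J|)<1$ \cite{CWZ}, and at all temperatures for slabs of fixed thickness \cite{WZC2}. The Gaussian model at low temperature is stated in \cite{WZC2} to be open already for squares. At zero temperature the expansion is used to fit numerical data \cite{CHK}.

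Here we settle the problem in two dimensions, with no assumption on the Gibbs states. The main idea is an exchange inequality: if two systems contain the same wide strip, the parts lying above the strip can be exchanged at a cost much smaller than its length. To prove it we flip both spin configurations on suitable clusters of their overlap. This performs the exchange up to a change of sign of the couplings along one line. Few clusters cross the strip, so by planarity the pattern of signs has small entropy, and the symmetry of the disorder then makes it harmless.

Several ingredients come from earlier work. Swapping clusters between two configurations appears in \cite{vdB,Sh}. Our first bound on the number of crossing clusters is a finite volume form of the argument of Burton and Keane \cite{BK}. Our second bound, for low temperatures, is inspired by the theorem of Newman and Stein that excludes multiple domain walls between planar ground states \cite{NS}. That theorem led to the uniqueness of the half-plane ground state metastate \cite{ADNS}, which is the closest earlier result in spirit. The signs are removed by the concentration estimate that also bounds the variance of the periodic-antiperiodic difference (see \cite{WZC1}), combined with an entropy argument as in \cite{RZ}.

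\section{Definitions and Results}
Let $\Lambda\subset\Z^d$ be a parallelepiped with sides $L_1,\dots,L_d\ge3$. Put $\ell=\min_iL_i$, and let
\[
|\dL|=2\sum_{i=1}^d|\Lambda|/L_i
\]
be the number of nearest neighbor bonds with exactly one endpoint in $\Lambda$. The couplings $J_b$ are independent and identically distributed, with a symmetric law normalized by $\Av J^2=1$, where $\Av$ is the average over the disorder. For spins $\s_x=\pm1$ and a bond $b=\{x,y\}$ we write $\s_b=\s_x\s_y$. The potential is
\[
U^{(\Xi)}_\Lambda(\s)=\sum_bJ_b\s_b ,
\]
where the set of bonds depends on the boundary condition $\Xi$.

For the free condition $\Phi$ we take the bonds inside $\Lambda$. For the fixed condition $\Psi$ we add the $|\dL|$ bonds leaving $\Lambda$ and freeze the outer spins at $+1$. For the periodic condition $\Pi$ we add instead the $|\dL|/2$ bonds that close $\Lambda$ into a torus. The antiperiodic condition $\Pi^*$ is obtained from $\Pi$ by reversing the signs of these added couplings.

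\medskip\noindent{\bf Definitions.} For $0<\beta<\infty$ we use
\begin{enumerate}
\item the random and the quenched pressure
\[
P^{(\Xi)}_\Lambda(J)=\ln\sum_\s e^{\beta U^{(\Xi)}_\Lambda(\s)},\qquad P^{(\Xi)}_\Lambda=\Av P^{(\Xi)}_\Lambda(J);
\]
\item the bulk pressure $p=\lim_{\ell\to\infty}P^{(\Xi)}_\Lambda/|\Lambda|$, which exists and does not depend on $\Xi$ (see \cite{CGP}, or Lemma \ref{bond} below);
\item the quenched surface pressure per unit surface
\[
\tau^{(\Xi)}_{\dL}=\frac{P^{(\Xi)}_\Lambda-p|\Lambda|}{|\dL|};
\]
\item the random Gibbs state $\omega$ and the quenched state $\langle\,\cdot\,\rangle=\Av\,\omega(\,\cdot\,)$;
\item the constants
\[
g_+=\Av\ln\cosh\beta J,\qquad
g_-=\frac12\Av\ln\Big(1+\frac{\sinh^2\beta J}{\cosh^2\beta K}\Big),
\]
where $K=|J_1|+\dots+|J_{2d-1}|$ and $J,J_1,J_2,\dots$ are independent couplings.
\end{enumerate}

\begin{theorem}[Bounds in any dimension]\label{bounds}
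For all $d$, $\beta$ and $\Lambda$,
\[
-\frac{g_+}2\le\tau^{(\Phi)}_{\dL}\le-\frac{g_-}2<0,\qquad
|\tau^{(\Pi)}_{\dL}|=|\tau^{(\Pi^*)}_{\dL}|\le\frac{g_+-g_-}2 .
\]
\end{theorem}

Since $g_+\le\min(\beta^2/2,\beta)$, this sharpens the bounds $-\beta^2/4\le\tau^{(\Phi)}_{\dL}\le0$ of \cite{CG}. As $\beta\to0$ we have $g_\pm\sim\beta^2/2$, so $\tau^{(\Phi)}_{\dL}\sim-\beta^2/4$ and $\tau^{(\Pi)}_{\dL}=o(\beta^2)$. The value $\beta^2/4$ given in \cite{CG} for the periodic case comes from counting $|\dL|$ closing bonds instead of $|\dL|/2$.

\begin{theorem}[Thermodynamic limit in the plane]\label{main}
Let $d=2$ and $0<\beta<\infty$. For each $\Xi\in\{\Phi,\Psi,\Pi,\Pi^*\}$ there is a number $\tau^{(\Xi)}$ such that, for all rectangles with $\ell\ge16$,
\begin{gather}
\big|\tau^{(\Xi)}_{\dL}-\tau^{(\Xi)}\big|\le\delta,\label{m1}\\
\Av\Big|\frac{P^{(\Xi)}_\Lambda(J)-P^{(\Phi)}_\Lambda(J)}{|\dL|}-\big(\tau^{(\Xi)}-\tau^{(\Phi)}\big)\Big|\le\delta,\label{m2}
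\end{gather}
where $\delta=C_\beta\sqrt{\ln\ln\ell/\ln\ell}$ and $C_\beta$ depends only on $\beta$. Moreover
\[
\tau^{(\Phi)}<0,\qquad\tau^{(\Pi)}=\tau^{(\Pi^*)}=0 .
\]
\end{theorem}

In the Gaussian case, let $q_{\partial B}$ be the mean bond overlap on the closing bonds of the torus, and let $\langle\,\cdot\,\rangle_t$ be the quenched state in which their couplings have variance $t$. The interpolation formula of \cite{CG} for $P^{(\Pi)}_\Lambda-P^{(\Phi)}_\Lambda$ and Theorem \ref{main} give
\[
\tau^{(\Phi)}=-\frac{\beta^2}4\lim_{\ell\to\infty}\int_0^1\big(1-\langle q_{\partial B}\rangle_t\big)\,dt .
\]

\begin{theorem}[Low temperatures]\label{low}
Let $d=2$ and suppose that the couplings have a density bounded by $D$. There is a constant $C_D$, depending only on $D$, with the following properties.
\begin{itemize}
\item[\rm(1)] For every $\beta$, (\ref{m1}) and (\ref{m2}) hold with $\delta=C_D(1+\beta)(\ln\ln\ell)^{-1/5}$.
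\item[\rm(2)] The limits $e_0=\lim_{\beta\to\infty}p/\beta$ and $t^{(\Xi)}=\lim_{\beta\to\infty}\tau^{(\Xi)}/\beta$ exist, and for $\ell\ge16$
\[
\Big|\Av\max_\s U^{(\Xi)}_\Lambda(\s)-e_0|\Lambda|-t^{(\Xi)}|\dL|\Big|\le\frac{C_D|\dL|}{(\ln\ell)^{1/5}} .
\]
Here $t^{(\Pi)}=t^{(\Pi^*)}=0$ and $t^{(\Phi)}\le-\frac12\Av(|J|-K)_+$, which is negative for Gaussian couplings.
\end{itemize}
\end{theorem}

\section{Proof of the results}
By symmetry of the disorder, the pair $(P^{(\Pi^*)}_\Lambda(J),P^{(\Phi)}_\Lambda(J))$ has the same law as $(P^{(\Pi)}_\Lambda(J),P^{(\Phi)}_\Lambda(J))$, so we need not consider $\Pi^*$ again. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

\begin{lemma}[Adding a bond]\label{bond}
In a finite system, add a bond $b=\{x,y\}$ with an independent coupling. The quenched pressure increases by an amount in $[0,g_+]$. If $x$ is not frozen and belongs to at most $2d-1$ other bonds, the increase is at least $g_-$.
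\end{lemma}

\pf{Lemma \ref{bond}}
Let $m=\omega(\s_b)$ before the addition. The partition function is multiplied by $\cosh\beta J_b+m\sinh\beta J_b$. Averaging over the sign of $J_b$ shows that the increase is
\[
\tfrac12\Av\ln\big(1+(1-m^2)\sinh^2\beta J_b\big)\in[0,g_+].
\]
Conditioning on all spins except $\s_x$ gives $|m|\le\tanh(\beta\sum_{b'}|J_{b'}|)$, where $b'$ runs over the other bonds at $x$. This gives the lower bound. \eop

\pf{Theorem \ref{bounds}}
The box with sides $kL_i$ is obtained from $k^d$ copies of $\Lambda$ by adding $k^{d-1}(k-1)|\dL|/2$ bonds. Apply Lemma \ref{bond} to each of them, divide by $k^d$ and let $k\to\infty$. We find that $p|\Lambda|-P^{(\Phi)}_\Lambda$ lies between $g_-|\dL|/2$ and $g_+|\dL|/2$. By the same lemma $P^{(\Pi)}_\Lambda-P^{(\Phi)}_\Lambda$ lies in this interval too. \eop

From now on $d=2$. Fix integers $N\ge n\ge3$ and a boundary condition $\Phi$, $\Psi$ or $\Pi$ for the horizontal direction. A {\it stack} is a rectangle of width $N$ with this horizontal condition. In the vertical direction it is either periodic, or has two ends, each free or fixed.

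A {\it strip} is a set of $n$ consecutive rows of a stack, identified with $S=\{1,\dots,N\}\times\{1,\dots,n\}$. Its {\it lateral bonds} are the bonds of these rows created by the horizontal boundary condition; there are at most $2n$. Its {\it seam} is the set of bonds going up from its top row, which is empty at a free end. Two strips in different stacks are {\it twins} if they carry the same couplings on the bonds of $S$ and on the lateral bonds.

A {\it family} $\Gamma$ is a finite collection of stacks with one or two pairs of twins. All these strips are disjoint, and the couplings are otherwise independent. We write $Z_\Gamma$ for the product of the partition functions and $\omega$ for the product of the Gibbs states.

Delete the lateral bonds of all the twins, and let $\s,\s'$ be the spin configurations in the two stacks containing a given pair. The overlap $q_x=\s_x\s'_x$ is defined for $x\in S$. A {\it cluster} is a nearest neighbor connected component of $\{q=1\}$ or of $\{q=-1\}$ in $S$. It is {\it crossing} if it meets both the bottom and the top row, and $X$ denotes the number of crossing clusters. Note that $X\le N$ and that
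\begin{equation}\label{wall}
\s'_b=-\s_b\quad\text{if $b$ joins two different clusters.}
\end{equation}

\begin{lemma}[Few crossings]\label{few}
$\langle X\rangle\le C(1+\beta)N/\ln n$.
\end{lemma}

\pf{Lemma \ref{few}}
Let $r=\lfloor\ln n/(32(1+\beta))\rfloor$. If $r=0$ the claim follows from $X\le N$. Otherwise divide each of the rows $2,\dots,n-1$ into at most $2N/r$ segments of at most $r$ sites. Call a segment $I$
\begin{itemize}
\item {\it crowded} if it meets at least five crossing clusters;
\item {\it heavy} if the sum of $|J_b|$ over the bonds touching $I$ exceeds $8r$;
\item a {\it fork} if $I$ lies in one cluster $\cC$ and at least three components of $\cC\setminus I$ meet the top row.
\end{itemize}
At most $4r$ bonds touch $I$, so by Chebyshev's inequality $I$ is heavy with probability at most $1/(4r)$.

There are at most $N$ forks in total. To see this, contract each fork to a vertex. In each cluster that meets the top row, take a tree containing all its top row sites and having no other leaves. Every fork is a vertex of degree at least three in one of these trees, and a tree has no more such vertices than leaves.

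Suppose that $I$ is crowded and not heavy. Three of the crossing clusters meeting $I$ have the same sign $s$. Replace $\s'$ by $s\s$ on $I$. Each of the three clusters contains a path from a neighbor of $I$ to the top row that avoids $I$. These paths cannot be joined within $\{q=s\}\setminus I$, because $q$ has not changed outside $I$. Hence $I$ has become a fork. The modification is at most $2^r$ to one and reduces the Boltzmann weight by a factor of at most $e^{16\beta r}$. Therefore, if $I$ is not heavy,
\[
\omega(I\text{ is crowded})\le2^re^{16\beta r}\,\omega(I\text{ is a fork}).
\]

Every crossing cluster meets every row. So $X$ is at most $8N/r$ plus $r$ times the number of crowded segments in any one of the rows $2,\dots,n-1$. Averaging over these rows and over the disorder,
\[
\langle X\rangle\le\frac{8N}r+\frac N{2r}+r2^re^{16\beta r}\frac N{n-2}.
\]
Since $r2^re^{16\beta r}\le e^{16(1+\beta)r}\le\sqrt n$, the lemma follows. \eop

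This bound deteriorates as $\beta\to\infty$. The next one improves.

\begin{lemma}[Few crossings at low temperature]\label{fewlow}
If the couplings have a density bounded by $D$ and $\beta\ge2$, then
\[
\langle X\rangle\le\frac{C(1+D)N}{\sqrt{\ln\min(n,\beta)}} .
\]
\end{lemma}

\pf{Lemma \ref{fewlow}}
Let $k\ge1$ be the largest integer with $2^k\le\min(n-1,\beta)$. Let $\cC$ be a crossing cluster and $1\le j\le2^k$. Define $A_j(\cC)$ as the sum of $J_b\s_b$ over the bonds joining a site of $\cC$ in the rows $2,\dots,j$ to a site outside $\cC$; thus $A_1=0$. Define $R_j(\cC)$ as the sum of $|J_b|$ over the bonds between rows $j$ and $j+1$ with both endpoints in $\cC$. Put
\[
V(\cC)=\max_{i\le j}\big(|A_j-A_i|-R_i-R_j\big)_+ .
\]
Sums over $\cC$ run over the crossing clusters. Clearly $\langle\sum_\cC R_j\rangle\le N$.

{\it Step 1: $\langle\sum_\cC V\rangle\le2N$.} Flipping $\s$ on the part of $\cC$ in the rows $i+1,\dots,j$ raises the potential of its stack by at least $-2(A_j-A_i)-2(R_i+R_j)$. By (\ref{wall}), flipping $\s'$ there raises the potential of the other stack by at least $2(A_j-A_i)-2(R_i+R_j)$. So if $V(\cC)>0$, some such flip gains at least $2V(\cC)$.

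Distinct clusters of the same sign are not adjacent, so their gains add. Let $G$ and $G'$ be the largest gains obtainable by changing $\s$ and $\s'$, respectively, in the rows $2,\dots,2^k$. Treating the two signs separately gives $\sum_\cC V\le G+G'$.

Now condition on the spins outside these rows. The conditional Gibbs state satisfies $\beta\,\omega(U)+\text{entropy}=\ln Z\ge\beta\max U$, and its entropy is at most $2^kN\ln2$. Thus $\omega(G)\le2^kN/\beta\le N$, and likewise for $G'$.

{\it Step 2: a good scale.} Let $Y_j=A_j+R_j$, so that $Y_j-Y_i\le V+2R_j$ for all $i,j$. For a dyadic interval $I\subset\{1,\dots,2^k\}$ let $m_I=\min_{j\in I}Y_j$. If $I$ has lower half $I'$ and upper half $I''$, put
\[
\Delta_I(\cC)=|m_{I'}-m_{I''}|=m_{I'}+m_{I''}-2m_I .
\]
Summing over the scales telescopes:
\[
\sum_{h=1}^k2^{h-k}\sum_{|I|=2^h}\Delta_I
=2\Big(2^{-k}\sum_jY_j-\min_jY_j\Big)\le2V+4\cdot2^{-k}\sum_jR_j .
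\]
Sum over $\cC$ and average. By Step 1 the right side contributes at most $8N$. Hence there is a deterministic $I$ with
\begin{equation}\label{scale}
\Big\langle\sum_\cC\Delta_I(\cC)\Big\rangle\le\frac{8N}k .
\end{equation}

{\it Step 3: $\Delta_I$ is rarely small.} Let $j_0=\min I''\ge2$ and $\eta>0$. If $X\ge2$, each crossing cluster contains a site $x$ of row $j_0$ that has a horizontal neighbor $y$ with $q_y\ne q_x$. Fix one of the fewer than $2N$ ordered pairs $(x,y)$ of neighbors in this row. Let $b=\{x,y\}$, and fix all couplings except $J_b$.

By (\ref{wall}), the Boltzmann weight $w(\s,\s')$ of a pair with $q_x\ne q_y$ does not depend on $J_b$. Let $w_0$ be the sum of these weights. For every value of $J_b$, the Gibbs probability of such a pair is at most $w(\s,\s')/w_0$.

Take such a pair for which the cluster $\cC$ of $x$ is crossing. The coupling $J_b$ enters $Y_j$ only through the term $J_b\s_b$, and does so exactly when $j\ge j_0$. Thus $m_{I''}-m_{I'}$ is an affine function of $J_b$ with slope $\pm1$, and the values of $J_b$ for which $\Delta_I(\cC)\le\eta$ have probability at most $2D\eta$. Summing over the pairs $(\s,\s')$, the event
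\[
\{q_x\ne q_y,\text{ the cluster $\cC$ of $x$ is crossing, }\Delta_I(\cC)\le\eta\}
\]
has quenched probability at most $2D\eta$.

The clusters with $\Delta_I>\eta$ are controlled by (\ref{scale}). Altogether
\[
\langle X\rangle\le1+4D\eta N+\frac{8N}{k\eta},
\]
and we choose $\eta=k^{-1/2}$. \eop

Call $\rho\in[1/n,1]$ {\it admissible} for $n$ and $\beta$ if $\langle X\rangle\le\rho N$ for all $N\ge n$, all families and all their pairs of twins. Lemmas \ref{few} and \ref{fewlow} provide admissible values. Set
\[
\varepsilon=\sqrt{\rho\ln(e/\rho)}\in[n^{-1/2},1],\qquad\cE=(1+\beta)\varepsilon .
\]
Given a family $\Gamma$, form $\Gamma^*$ as follows. In each pair of twins, detach both seams from the top rows and attach each, with its couplings, to the top row of the other twin. We only use cases in which twins still lie in different stacks of $\Gamma^*$. Then $\Gamma^*$ is a family and $\Gamma^{**}=\Gamma$.

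\begin{lemma}[Exchange inequality]\label{exch}
For every admissible $\rho$,
\[
\Av\big|\ln Z_\Gamma-\ln Z_{\Gamma^*}\big|\le14N\cE+16\beta n .
\]
\end{lemma}

\pf{Lemma \ref{exch}}
Deleting the lateral bonds of the twins changes each logarithm by at most $8\beta n$ in $L^1$. Since $\Gamma^{**}=\Gamma$, it is enough to prove, after this deletion, that
\begin{equation}\label{onesided}
\Av\big(\ln Z_\Gamma-\ln Z_{\Gamma^*}\big)_+\le7N\cE .
\end{equation}

{\it Step 1: a sign pattern with few changes.} Consider one pair of twins. Say that $x\in\{1,\dots,N\}$ is {\it marked} if the site $(x,n)$ lies in a crossing cluster. Let $\Theta_x=q_{(y,n)}$, where $y$ is the largest marked position with $y\le x$. If there is none let $\Theta_x=1$, and set also $\Theta_0=1$.

If $x<y<z$, a path in $S$ from $(x,n)$ to $(z,n)$ shares a site with every path in $S$ from $(y,n)$ to the bottom row. Hence if $(x,n)$ and $(z,n)$ lie in one cluster and $y$ is marked, then $(y,n)$ lies in that cluster. This has two consequences.
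\begin{itemize}
\item[(a)] $\Theta$ is constant on the top row sites of each cluster. For a crossing cluster it equals $q$ there. For any other cluster, no marked position lies between two of these sites.
\item[(b)] The positions belonging to one crossing cluster are consecutive among the marked positions. So the number $s(\Theta)$ of $x$ with $\Theta_x\ne\Theta_{x-1}$ is at most $X$.
\end{itemize}

{\it Step 2: the swap.} Define $u:S\to\{\pm1\}$ to be constant on each cluster, equal to $\Theta q$ on the top row, and equal to $1$ on the clusters that miss the top row. This is consistent by (a). Also $u=1$ on the crossing clusters, and hence on the whole bottom row.

Replace $(\s,\s')$ by $(u\s,u\s')$ in $S$. This leaves $q$ unchanged, so it is an involution. It preserves $\s_b+\s'_b$ on every bond of $S$: inside a cluster because $u$ is constant, and between clusters by (\ref{wall}). On the top row
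\[
u\s=\Theta\s',\qquad u\s'=\Theta\s .
\]

Perform this operation on each pair of twins, and let $\Theta$ now denote the collection of the one or two patterns. For a deterministic $\theta$, let $Z^\theta$ be the partition function of $\Gamma^*$ with each seam coupling in column $x$ multiplied by the sign $\theta_x$ of its pair. The upper endpoint of a seam bond lies outside the twins or in a bottom row, so its spin has not changed. Thus a configuration of $\Gamma$ with $\Theta=\theta$ is mapped injectively to a configuration of the same weight in $Z^\theta$. Therefore
\begin{equation}\label{swap}
Z_\Gamma\;\omega(\Theta=\theta)\le Z^\theta .
\end{equation}

{\it Step 3: the entropy of $\Theta$.} Let $\pi$ be the probability on sign patterns given by the product, over the pairs of twins, of $\rho^{s(\theta)}(1+\rho)^{-N}$. Put $H=\omega(-\ln\pi(\Theta))\ge0$. By (b),
\[
\Av H\le2\big(\rho N\ln(1/\rho)+\rho N\big)=2N\varepsilon^2 .
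\]
Take logarithms in (\ref{swap}) and average over $\theta$ with the weights $\omega(\Theta=\theta)$. The entropy of these weights is at most $H$, so
\begin{equation}\label{ent}
\ln Z_\Gamma\le\omega(\ln Z^\Theta)+H .
\end{equation}

{\it Step 4: removing the signs.} Let $\Av'$ be the average over the signs of the seam couplings, with their absolute values and all other couplings fixed. These signs are independent and symmetric, so $\Av'\ln Z^\theta$ does not depend on $\theta$. Put
\[
W_\theta=\ln Z^\theta-\Av'\ln Z^\theta,\qquad v=\beta^2\sum_{b\text{ in the seams}}J_b^2,
\]
and note that $\Av\,v\le4N\beta^2$.

We use the bounded differences inequality \cite{BLM}: if changing the $i$-th of several independent variables changes $f$ by at most $2c_i$, then $\mathbb E e^{\lambda(f-\mathbb Ef)}\le e^{\lambda^2\sum c_i^2/2}$ and $\mathrm{Var}f\le\sum c_i^2$. With $c_b=\beta|J_b|$ it gives $\Av'W_\theta^2\le v$ and, for $\lambda>0$,
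\[
\Av\,Q\le1,\qquad\text{where }Q=\sum_\theta\pi(\theta)e^{\lambda W_\theta-\lambda^2v/2}.
\]
For every $\theta$ we have $\lambda W_\theta\le\ln Q-\ln\pi(\theta)+\lambda^2v/2$. Let $\mathbf 1$ be the constant pattern, so that $Z^{\mathbf 1}=Z_{\Gamma^*}$. Using $\ln Q\le Q$ in (\ref{ent}),
\[
\ln Z_\Gamma-\ln Z_{\Gamma^*}\le\omega(W_\Theta)-W_{\mathbf 1}+H
\le\frac{Q+H}\lambda+\frac{\lambda v}2+|W_{\mathbf 1}|+H .
\]
The right side is nonnegative. With $\lambda=\varepsilon/\beta$ its average is at most
\[
\beta/\varepsilon+4N\beta\varepsilon+2\beta\sqrt N+2N\varepsilon^2 .
\]
Since $1/N\le\varepsilon^2\le1$, this proves (\ref{onesided}). \eop

We apply Lemma \ref{exch} in two situations. Write stacks from bottom to top, and let $\mathsf A,\mathsf A',\mathsf B,\mathsf B'$ denote possibly empty blocks of rows, each together with its end condition. The first exchange is
\begin{equation}\label{I}
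\{\mathsf AS\mathsf B,\ \mathsf A'S\mathsf B'\}\ \longleftrightarrow\ \{\mathsf AS\mathsf B',\ \mathsf A'S\mathsf B\}.
\end{equation}
For the second, take a vertically periodic stack of height at least $2n$. Write it as $S_1\mathsf RS_2$, where $S_1$ and $S_2$ are its first and last $n$ rows. Add a twin of each of these strips, as a separate stack with free ends. Exchanging both pairs of seams gives
\begin{equation}\label{II}
\{\text{periodic }S_1\mathsf RS_2,\ S_1,\ S_2\}\ \longleftrightarrow\ \{S_1\mathsf RS_2,\ S_2S_1\},
\end{equation}
where both stacks on the right have free ends. In (\ref{I}) and (\ref{II}) every single stack has independent couplings.

\pf{Theorem \ref{main}}
For $\xi,\zeta\in\{\Phi,\Psi,\Pi\}$, let $P^{\xi,\zeta}(N,M)$ be the quenched pressure of the rectangle of width $N$ and height $M$, with horizontal condition $\xi$ and vertical condition $\zeta$. Then $P^{\xi,\zeta}(N,M)=P^{\zeta,\xi}(M,N)$. By Lemma \ref{bond}, $P^{\xi,\Phi}(N,M)$ is superadditive in $M$, and each added bond contributes at most $\beta$. So $f_\xi(N)=\lim_{M\to\infty}P^{\xi,\zeta}(N,M)/M$ exists, does not depend on $\zeta$, and satisfies
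\begin{equation}\label{crude}
P^{\xi,\zeta}(N,M)=Mf_\xi(N)+O(\beta N),\qquad f_\xi(N)=Np+O(\beta).
\end{equation}
Fix $n$, an admissible $\rho$, $N\ge n$ and $\xi$. Abbreviate $F_\zeta(M)=P^{\xi,\zeta}(N,M)$, and write $\approx$ for equality up to $O(N\cE+\beta n)$.

Let $\zeta\ne\Pi$. Apply (\ref{I}) to stacks of heights $l+n+m$ and $n$, with condition $\zeta$ at all ends. For all $l,m\ge0$ this gives
\[
F_\zeta(l+n+m)-F_\zeta(l+n)\approx F_\zeta(n+m)-F_\zeta(n).
\]
Average over $l=0,m,\dots,(k-1)m$ and let $k\to\infty$. The left side telescopes and tends to $mf_\xi(N)$. Hence
\begin{equation}\label{linear}
F_\zeta(M)\approx F_\zeta(n)+(M-n)f_\xi(N)\qquad(M\ge n,\ \zeta\ne\Pi).
\end{equation}
For $M\ge2n$, (\ref{II}) and (\ref{linear}) give
\[
F_\Pi(M)\approx F_\Phi(M)+F_\Phi(2n)-2F_\Phi(n)\approx Mf_\xi(N).
\]
By (\ref{crude}), used in both directions, $F_\zeta(n)\approx Nf_\zeta(n)$ and $nf_\xi(N)\approx nNp$. Put $s_\zeta=f_\zeta(n)-np$ for $\zeta\ne\Pi$, and $s_\Pi=0$. We have shown that, in all cases,
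\begin{equation}\label{key}
P^{\xi,\zeta}(N,M)\approx Mf_\xi(N)+Ns_\zeta\qquad(N\ge n,\ M\ge2n).
\end{equation}

Divide (\ref{key}) by $N$ and let $N\to\infty$:
\begin{equation}\label{cauchy}
f_\zeta(M)-Mp=s_\zeta+O(\cE)\qquad(M\ge2n).
\end{equation}
By Lemma \ref{few}, $\rho$ can be chosen so that $\cE\to0$ as $n\to\infty$. Therefore $f_\zeta(M)-Mp$ is a Cauchy sequence. Call its limit $2\tau^{(\zeta)}$. Since $s_\Pi=0$, we have $\tau^{(\Pi)}=0$.

For any $n$ and any admissible $\rho$, (\ref{cauchy}) now gives $s_\zeta=2\tau^{(\zeta)}+O(\cE)$, and $f_\xi(N)=Np+2\tau^{(\xi)}+O(\cE)$ for $N\ge2n$. Insert these in (\ref{key}) with $n=\lfloor\sqrt\ell\rfloor$, where $\ell=\min(N,M)\ge16$. Since $n\le\ell\varepsilon$, we obtain
\begin{equation}\label{final}
P^{\xi,\zeta}(N,M)=pNM+2\tau^{(\xi)}M+2\tau^{(\zeta)}N+O\big((N+M)\cE\big).
\end{equation}
Taking $\xi=\zeta=\Xi$ proves (\ref{m1}) with $\delta=O(\cE)$. The inequality $\tau^{(\Phi)}<0$ follows from Theorem \ref{bounds}.

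For (\ref{m2}), keep the same $n$ and pass from $\Xi$ to $\Phi$ in at most four steps, first in the vertical direction and then in the horizontal one. To free a fixed top, use (\ref{I}) with $S$ the top $n$ rows and $\mathsf A',\mathsf B'$ empty and free. The random pressure decreases by $\ln Z_{S\mathsf B}-\ln Z_S$, up to $O(N\cE+\beta n)$ in $L^1$. The other fixed sides are treated by symmetry. To open a periodic direction use (\ref{II}): the decrease is $\ln Z_{S_2S_1}-\ln Z_{S_1}-\ln Z_{S_2}$, up to the same error.

Each of these logarithms depends on $O(n|\dL|)$ couplings. By the Efron-Stein inequality \cite{BLM}, the variance of a random pressure is at most $\beta^2$ times its number of bonds. So $P^{(\Xi)}_\Lambda(J)-P^{(\Phi)}_\Lambda(J)$ differs from its mean, in $L^1$, by
\[
O\big(|\dL|\cE+\beta\sqrt{n|\dL|}\big)=O(|\dL|\cE),
\]
where we used $\sqrt{n/\ell}\le n^{-1/2}\le\varepsilon$. Together with (\ref{m1}) this proves (\ref{m2}) with $\delta=O(\cE)$.

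Finally, the choice $\rho=\min\{1,C(1+\beta)/\ln n\}$ from Lemma \ref{few} gives the stated $\delta$. \eop

\pf{Theorem \ref{low}}
We have just proved (\ref{m1}) and (\ref{m2}) with $\delta=O((1+\beta)\varepsilon)$, for $n=\lfloor\sqrt\ell\rfloor$ and any admissible $\rho$. Note that $\varepsilon\le C\rho^{2/5}$.

If $\beta\le\max(2,\sqrt{\ln n})$, Lemma \ref{few} gives an admissible $\rho\le C/\sqrt{\ln n}$. Otherwise Lemma \ref{fewlow} gives an admissible $\rho\le C(1+D)/\sqrt{\ln\ln n}$. This proves (1).

For (2), let $E_\Lambda=\Av\max_\s U^{(\Xi)}_\Lambda(\s)$. We have
\[
0\le P^{(\Xi)}_\Lambda/\beta-E_\Lambda\le|\Lambda|\ln2/\beta .
\]
Hence $p/\beta$ converges to $e_0=\lim_{\ell\to\infty}E_\Lambda/|\Lambda|$. For fixed $\Lambda$, it follows that $\tau^{(\Xi)}_{\dL}/\beta$ converges to $t_\Lambda=(E_\Lambda-e_0|\Lambda|)/|\dL|$.

When $\beta\ge n$, Lemma \ref{fewlow} gives an admissible $\rho\le C(1+D)/\sqrt{\ln n}$. Therefore
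\[
\limsup_{\beta\to\infty}\big|t_\Lambda-\tau^{(\Xi)}/\beta\big|\le C_D(\ln\ell)^{-1/5}.
\]
As $\ell$ is arbitrary, $\tau^{(\Xi)}/\beta$ has a limit $t^{(\Xi)}$, and the stated estimate holds. The bound on $t^{(\Phi)}$ follows from Theorem \ref{bounds}, because $\liminf_{\beta\to\infty}g_-/\beta\ge\Av(|J|-K)_+$ by Fatou's lemma. \eop

\medskip\noindent{\bf Outlook}\\
The natural conjecture is that Theorem \ref{main} holds in every dimension, and we have not proved this. Planarity is used only in Step 1 of Lemma \ref{exch}, but there it is essential to the method. For $d\ge3$ two crossing clusters of opposite sign can interpenetrate, so the pattern $\Theta$ may have entropy of surface order even when $X=2$.

Two questions remain in the plane. The ground state expansion is open for discrete laws such as $J=\pm1$, which are covered here at every positive temperature. Our logarithmic rates are also presumably far from optimal: numerical data \cite{CHK} suggest a bounded remainder for squares.

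\end{document}
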